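\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The synchronized state of the noisy Kuramoto model]{Uniqueness of the synchronized state in the noisy Kuramoto model with unimodal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary states of the mean-field Kuramoto model with noise are given by a scalar equation $r=\Psi_\mu(Kr)$, where $K$ is the coupling and $\mu$ is the law of the natural frequencies. We prove the conjecture that $\Psi_\mu$ is strictly concave for every symmetric unimodal law. As a consequence, for every noise level there is no synchronized state up to the critical coupling and, up to rotation, exactly one above it. For a law with two opposite frequencies we prove that the stationary branch has at most one saddle-node bifurcation, and we determine when it occurs. Both results come from the study of the inflection points of a map defined by a Riccati equation.
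\end{abstract}

\maketitle

\begin{enumerate}
\item[] \textbf{Keywords:} Kuramoto model; self-consistency equation; Riccati equation; concavity; saddle-node bifurcation
\end{enumerate}

\section{Introduction}

Large populations of coupled oscillators appear in chemistry, in neuroscience and in arrays of Josephson junctions. The basic model for their synchronization is due to Kuramoto \cite{Kuramoto}. Each oscillator has a natural frequency, drawn from a law $\mu$, and is attracted to the mean phase of the population with a strength $K$. Sakaguchi \cite{Sakaguchi} added an independent white noise to each oscillator. When the population is large, the system is described by a nonlinear Fokker--Planck equation \cite{DaiPra}. See \cite{Acebron} for a survey.

The first things one wants to know about this equation are for which couplings it has synchronized states, and how many. Without noise, and for an even density that decreases strictly on the positive axis, the answer is immediate from Kuramoto's formula: a single branch leaves the incoherent state at a critical coupling and never turns back.

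With noise, the stationary states are the solutions of a self-consistency equation $r=\Psi_\mu(Kr)$, where $r$ measures the degree of synchronization. The critical coupling $K_c$ and the bifurcation near it are well understood \cite{Sakaguchi,Strogatz,Bonilla,Crawford}. The global picture is known for identical oscillators, because then $\Psi_\mu$ is concave \cite{Pearce,Bertini}, and sufficiently narrow laws can be treated by perturbation \cite{Giacomin}. For a general symmetric unimodal law, the local analysis does not exclude saddle-node bifurcations far from $r=0$, which would give coexisting synchronized states. The conjecture, formulated in Lu\c{c}on's thesis \cite{Lucon}, is that $\Psi_\mu$ is concave for all these laws. See also \cite[Chapter X]{denHollander} and \cite{Meylahn}. We know of no earlier proof of concavity, or of uniqueness, in this generality.

A similar difficulty appears in a different context in the work of Bonet and Seara \cite{BonetSeara}. To see that a regularized grazing-sliding bifurcation has only one saddle-node, they need the concavity of a map defined by the Riccati equation $y'=x+y^2$. They do not estimate its second derivative everywhere. They suppose that it vanishes at some point, and they use the variational equations to show that the next derivative has a definite sign there.

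We use this idea with two goals. The first is to prove the concavity conjecture, and with it the uniqueness of the synchronized state for every symmetric unimodal law. The second is to describe the whole stationary branch for the simplest law that is not unimodal.

In Section \ref{sec:uni} we treat the unimodal case. The function $\Psi_\mu(x)$ is the average of the responses $m(x,\om)$ of single oscillators, and $m$ is the real part of a solution of a complex Riccati equation. Unlike the map of \cite{BonetSeara}, $m$ does have inflection points. We show that at each of them both partial derivatives of $m_{xx}$ have a definite sign. Hence $m_{xx}$ changes sign at most once as $|\om|$ grows. As its integral over all frequencies is zero, its average against a unimodal law is negative.

In Section \ref{sec:two} we consider two opposite frequencies. We prove that the subcritical branch found in \cite{Bonilla} turns exactly once, at a nondegenerate fold.

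The technical proofs are collected in Section \ref{sec:proofs}. There we read the derivatives of the Riccati solution as cumulants of a random variable. This allows us to use moment inequalities and the classical technique of counting sign changes \cite{Karlin,Polya}.

Our results concern the existence and the number of states. We do not study their dynamical stability.

\section{The noisy Kuramoto model with a unimodal law}\label{sec:uni}

Let $\mu$ be a probability measure on $\RR$, and let $K>0$ and $D>0$. We consider the equation
\begin{equation}\label{eq:FP}
\partial_t\rho=D\,\partial_\theta^2\rho-\partial_\theta\big[(\om+Kr\sin(\phi-\theta))\rho\big],
\qquad
re^{i\phi}=\int_\RR\int_0^{2\pi}e^{i\theta}\rho\,d\theta\,d\mu(\om),
\end{equation}
where $r\ge0$ and, for each $t$ and $\om$, $\rho(t,\cdot,\om)$ is a smooth probability density on the circle. We identify solutions that agree for $\mu$-almost every $\om$. A change of time replaces $(D,K,\om)$ by $(1,K/D,\om/D)$. Therefore, without loss of generality, we take $D=1$.

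A \emph{state} is a solution of the form $\rho(\theta-ct,\om)$, with $c\in\RR$. It is \emph{stationary} if $c=0$, and \emph{synchronized} if $r>0$. The only state with $r=0$ is the incoherent one, $\rho=1/(2\pi)$.

We say that $\mu$ is \emph{symmetric unimodal} if
\begin{equation}\label{eq:unimodal}
\mu=\mu_0\,\delta_0+g(\om)\,d\om ,
\end{equation}
where $\mu_0\ge0$ and $g\ge 0$ is even and nonincreasing on $(0,\infty)$. We do not assume that $g$ is bounded or continuous, or that $\mu$ has any moment.

\subsection{Previous results}

For $x>0$ and $\om\in\RR$, let $\rho_{x,\om}$ be the invariant density of the diffusion
$d\theta=(\om-x\sin\theta)\,dt+\sqrt2\,dW$ on the circle, and write
\[
\int_0^{2\pi}e^{i\theta}\rho_{x,\om}(\theta)\,d\theta=m(x,\om)+i\,s(x,\om).
\]
The following facts are classical, see \cite{Risken,Sakaguchi}. We denote by $I_\nu$ the modified Bessel function.

\begin{proposition}\label{prop:classical}
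One has $m+is=I_{1-i\om}(x)/I_{-i\om}(x)$. Moreover:
\begin{itemize}
\item $s$ is odd in $\om$, and $s>0$ for $\om>0$.
\item $m$ is even in $\om$, $0<m<1$, and $m\to1$ as $x\to\infty$.
\item $m$ extends to an odd analytic function of $x\in\RR$, with
\begin{equation}\label{eq:taylor}
m(x,\om)=\frac{x}{2(1+\om^2)}+\frac{2\om^2-1}{4(1+\om^2)^2(4+\om^2)}\,x^3+\OO(x^5).
\end{equation}
\end{itemize}
\end{proposition}

We recall the proof in Section \ref{sec:riccati}, since we need its formulas.

After a rotation, a synchronized state has $\phi=ct$, and then $\rho(\cdot,\om)=\rho_{x,\om-c}$ with $x=Kr$. Thus, up to rotation, the synchronized states correspond to the solutions $x>0$, $c\in\RR$ of
\begin{equation}\label{eq:self}
\int s(x,\om-c)\,d\mu(\om)=0,\qquad \int m(x,\om-c)\,d\mu(\om)=\frac xK .
\end{equation}
If $\mu$ is symmetric and $c=0$, the first equation always holds, and the second one is
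\begin{equation}\label{eq:Psi}
r=\Psi_\mu(Kr),\qquad \Psi_\mu(x)=\int m(x,\om)\,d\mu(\om).
\end{equation}
The critical coupling is
\[
K_c=\frac1{\Psi_\mu'(0)}=2\left(\int\frac{d\mu(\om)}{1+\om^2}\right)^{-1}.
\]

\subsection{The uniqueness of the synchronized state}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be symmetric unimodal. Then:
\begin{enumerate}
\item $\Psi_\mu''(x)<0$ for all $x>0$.
\item If $K\le K_c$, equation \eqref{eq:FP} has no synchronized state. If $K>K_c$, it has exactly one up to rotation, and this state is stationary.
\item Its order parameter $r(K)$ is analytic, satisfies $r'(K)>0$ and maps $(K_c,\infty)$ onto $(0,1)$. As $K\to K_c$, one has $r(K)\sim C\sqrt{K-K_c}$ for some $C>0$.
\end{enumerate}
\end{theorem}

In the next subsection we state the two properties of $m$ on which this theorem depends. We deduce it from them in Section \ref{sec:proofmain}.

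\subsection{The inflection points of the map $m$}

As $m$ is even and analytic in $\om$, we also regard it as an analytic function of $x$ and $\Om=\om^2\ge0$. We call \emph{inflection point} a pair $(x,\Om)$ with $x>0$, $\Om\ge0$ and $m_{xx}=0$.

\begin{theorem}\label{thm:inflection}
At every inflection point:
\begin{enumerate}
\item $\partial_x m_{xx}<0$,
\item $\partial_\Om m_{xx}>0$.
\end{enumerate}
\end{theorem}

The two items are proved in Sections \ref{sec:first} and \ref{sec:second}. We also need a sum rule, whose proof is in Section \ref{sec:riccati}.

\begin{proposition}\label{prop:sum}
Every compact interval of the $x$ axis has a complex neighborhood in which the functions $m(\cdot,\om)$ are holomorphic and bounded uniformly in $\om\in\RR$. Moreover, for $x\in\RR$ and $l\ge2$,
\begin{equation}\label{eq:sum}
\int_\RR\partial_x^l m(x,\om)\,d\om=0,
\end{equation}
and the integral converges absolutely.
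\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

By Proposition \ref{prop:sum}, $\Psi_\mu$ is analytic and can be differentiated under the integral sign.

Fix $x>0$. By the second item of Theorem \ref{thm:inflection}, the function $\Om\mapsto m_{xx}$ has at most one zero in $[0,\infty)$, and it increases there. By \eqref{eq:sum} it takes both signs. Hence there is $\om_*=\om_*(x)>0$ such that
\[
m_{xx}(x,\om)<0\ \text{ for }|\om|<\om_*,\qquad m_{xx}(x,\om)>0\ \text{ for }|\om|>\om_* .
\]
Using \eqref{eq:unimodal} and \eqref{eq:sum} we can write
\[
\Psi_\mu''(x)=\mu_0\,m_{xx}(x,0)+\int_\RR\big(g(\om)-g(\om_*)\big)\,m_{xx}(x,\om)\,d\om .
\]
The first term and the integrand are nonpositive. The sum can only vanish if $\mu_0=0$ and $g$ is constant almost everywhere, which is impossible for a probability measure. This proves the first item. By \eqref{eq:taylor}, $m_{xxx}(0,\om)$ has the same pattern of signs, with $\om_*=1/\sqrt2$. So the same argument gives $\Psi_\mu'''(0)<0$.

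Next we see that \eqref{eq:self} forces $c=0$. If $c>0$, as $s$ is odd and $g$ is even,
\[
\int s(x,\om-c)\,d\mu(\om)=-\mu_0\,s(x,c)-\int_0^\infty s(x,\om)\big(g(\om-c)-g(\om+c)\big)\,d\om .
\]
Both terms are nonpositive, because $|\om-c|<\om+c$. If both vanish, then $\mu_0=0$ and $g$ is periodic almost everywhere on $(-c,\infty)$. As $g$ is integrable and even, this gives $\mu=0$, a contradiction. The case $c<0$ is symmetric.

It remains to solve $K=x/\Psi_\mu(x)$. Since $\Psi_\mu(0)=0$ and $\Psi_\mu''<0$, we have $\Psi_\mu-x\Psi_\mu'>0$. Thus $x/\Psi_\mu(x)$ has positive derivative for $x>0$. It tends to $K_c$ as $x\to0$, and to infinity as $x\to\infty$. This proves the second item and defines an analytic function $x(K)$ with $x'(K)>0$.

Finally, $r(K)=\Psi_\mu(x(K))$. The function $\Psi_\mu$ is strictly concave and positive on $(0,\infty)$, so $\Psi_\mu'>0$. It tends to $1$ by dominated convergence. The square root law follows from
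\[
\frac{x}{\Psi_\mu(x)}=K_c-\frac{K_c^2}{6}\Psi_\mu'''(0)\,x^2+\OO(x^4),\qquad \Psi_\mu'''(0)<0 .
\]
This concludes the proof. \qed

\subsection{An example}

Take $\mu$ uniform on $[-a,a]$. Without noise, the self-consistency function is
\[
\frac1{2a}\int_{|\om|\le\min(a,x)}\sqrt{1-\om^2/x^2}\,d\om ,
\]
which equals $\pi x/(4a)$ for $0\le x\le a$. So at $K=4a/\pi$ every $r\in[0,\pi/4]$ is a solution, and the branch contains a vertical segment. An arbitrarily small perturbation of this function could produce any number of folds.

Theorem \ref{thm:main} shows that noise produces none. For every $D>0$, the branch is the graph of a strictly increasing function of $K$, starting at $K_c=2a/\arctan(a/D)$.

\section{Two opposite frequencies: the saddle-node bifurcation}\label{sec:two}

In this section $\mu$ is symmetric but need not be unimodal, and we count only stationary states. For
\[
\mu=\tfrac12(\delta_{\om_0}+\delta_{-\om_0})
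\]
we have $\Psi_\mu=m(\cdot,\om_0)$ and $K_c=2(1+\om_0^2)$. It is known \cite{Bonilla}, and it follows from \eqref{eq:taylor}, that the stationary branch leaves $K_c$ backwards when $\om_0>1/\sqrt2$. The next theorem describes all of it.

\begin{theorem}\label{thm:two}
The following statements hold.
\begin{enumerate}
\item If $\mu$ is any symmetric law supported in $[-1/\sqrt2,1/\sqrt2]$, then $\Psi_\mu''<0$ on $(0,\infty)$. Up to rotation, there is one stationary synchronized state for $K>K_c$ and none for $K\le K_c$.
\item If $\mu=\frac12(\delta_{\om_0}+\delta_{-\om_0})$ with $\om_0>1/\sqrt2$, the positive solutions of \eqref{eq:Psi} have exactly one bifurcation. It is a nondegenerate saddle-node, at a value $K^*<K_c$. Up to rotation, the number of stationary synchronized states is
\[
0\ \text{ if }K<K^*,\qquad 2\ \text{ if }K^*<K<K_c,\qquad 1\ \text{ if }K=K^*\text{ or }K\ge K_c .
\]
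\end{enumerate}
\end{theorem}

\begin{proof}
If $\Om<1/2$, then $m_{xx}<0$ for small $x>0$, by \eqref{eq:taylor}. At a first zero we would have $m_{xxx}\ge0$, against Theorem \ref{thm:inflection}. So $m_{xx}<0$ for all $x>0$. For $\Om=1/2$ we get $m_{xx}\le0$ by continuity, and at a zero we would have $m_{xxx}=0$. Therefore $m_{xx}<0$ for $\Om\le1/2$. The first item follows as in Section \ref{sec:proofmain}.

If $\Om>1/2$, then $m_{xx}>0$ for small $x>0$. As $m$ is bounded and $m_x(0)>0$, there is an inflection point $x_0$. It is unique by Theorem \ref{thm:inflection}. The function $xm_x-m$ vanishes at $0$ and has derivative $xm_{xx}$, so it increases on $(0,x_0)$ and decreases afterwards. It takes negative values, because $m/x\to0$. Hence it has a unique positive zero $x_1>x_0$, which is simple. Consequently $x/m$ decreases from $K_c$ to a nondegenerate minimum $K^*$ at $x_1$, and then increases to infinity.
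\end{proof}

\begin{remark}
The second item shows that the constant $1/\sqrt2$ in the first one is optimal. In the original variables it is $D/\sqrt2$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The Riccati equation: proof of Propositions \ref{prop:classical} and \ref{prop:sum}}\label{sec:riccati}

The standard properties of $I_\nu$ that we use can be found in \cite{Watson}.

The Fourier coefficients $z_n=\int e^{in\theta}\rho_{x,\om}\,d\theta$ decrease rapidly and satisfy
\begin{equation}\label{eq:rec}
z_{n-1}-z_{n+1}=\frac{2(n+\nu)}{x}\,z_n,\qquad n\ge1,
\end{equation}
with $\nu=-i\om$. Let now $\re\nu\ge0$, and consider any rapidly decreasing solution of \eqref{eq:rec}. Multiplying by $\bar z_n$, taking real parts and adding, we obtain
\[
\re(z_0\bar z_1)=\frac2x\sum_{n\ge1}(n+\re\nu)|z_n|^2 .
\]
So $z_0\neq0$ unless the solution is zero. The sequence $I_{\nu+n}(x)$ is a nonzero solution of this kind. Therefore $I_\nu(x)\ne0$, and the Fourier coefficients are $z_n=I_{\nu+n}(x)/I_\nu(x)$. We can write
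\begin{equation}\label{eq:Phi}
\frac{I_{\nu+1}(x)}{I_\nu(x)}=\frac{\Phi_x}{\Phi},\qquad
\Phi(x,\nu)=\sum_{k\ge0}\frac{(x^2/4)^k}{k!\,(\nu+1)\cdots(\nu+k)},
\end{equation}
and $\Phi\neq0$ for $x\in\RR$ and $\re\nu\ge0$.

As $|\nu|\to\infty$ with $\re\nu\ge0$, the series gives
\[
\frac{\Phi_x}{\Phi}=\frac{x}{2(\nu+1)}+\OO(|\nu|^{-2}),
\]
uniformly for $x$ in compact subsets of $\CC$. Since $m$ is the average of \eqref{eq:Phi} over $\nu=\pm i\om$, the first statement of Proposition \ref{prop:sum} follows by compactness. For $l\ge2$ and real $x$, the function $\partial_x^l(\Phi_x/\Phi)$ is holomorphic on $\re\nu\ge0$. By Cauchy's estimates it is $\OO(|\nu|^{-2})$ there. So its integral along the imaginary axis vanishes, and this gives \eqref{eq:sum}.

By Bessel's equation, $\zeta=xI_\nu'/I_\nu=xz_1+\nu$, with $\nu=-i\om$, solves the Riccati equation
\begin{equation}\label{eq:riccati}
x\,\zeta_x=x^2-\om^2-\zeta^2 .
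\end{equation}
From now on we use the notation
\[
X=x^2,\qquad P=xm,\qquad v=\om-xs,\qquad u=v^2,
\]
and a dot stands for $X\partial_X=\frac x2\partial_x$. Then $\zeta=P-iv$, and \eqref{eq:riccati} gives
\begin{equation}\label{eq:system}
2\dot P=X-\Om-P^2+u,\qquad \dot v=-Pv,\qquad \dot u=-2Pu .
\end{equation}
Differentiating the first equation,
\begin{equation}\label{eq:second}
\ddot P+P\dot P+Pu=\tfrac12X .
\end{equation}

Consider $M=\Phi(x,i\om)\Phi(x,-i\om)$, which is an entire function of $X$ with $M(0)=1$. It satisfies $\dot M=PM$, and therefore
\begin{equation}\label{eq:vM}
v=\om/M,\qquad \Om=uM^2 .
\end{equation}
By \eqref{eq:system} and \eqref{eq:second},
\[
\dddot M+\Om\dot M=(\ddot P+3P\dot P+P^3+\Om P)M=X\big(\dot M+\tfrac12M\big).
\]
Equating coefficients we recover the classical series
\begin{equation}\label{eq:series}
M=\sum_{k\ge0}a_kX^k,\qquad a_0=1,\qquad \frac{a_k}{a_{k-1}}=\frac{k-\frac12}{k\,q_k},\qquad q_k=k^2+\Om .
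\end{equation}
In particular $M>1$ for $x>0$. The formulas $m=M_x/(2M)$ and $s=\om(1-1/M)/x$ give the parities, the signs and the expansion \eqref{eq:taylor}. Clearly $m<1$. Finally $m\to1$, because $I_\nu(x)\sim e^x/\sqrt{2\pi x}$ for each fixed $\nu$. \qed

\begin{remark}
With $x=\om-(\om/2)^{1/3}t$ and $\zeta=(2\om^2)^{1/3}\eta$, equation \eqref{eq:riccati} formally tends, as $\om\to\infty$, to $\eta'=t+\eta^2$. This is the equation studied in \cite{BonetSeara}. We will not use this limit.
\end{remark}

\subsection{The variational identities at an inflection point}

Let $N$ be the random variable that takes the value $k\ge0$ with probability
\[
p_k=a_kX^k/M .
\]
Its cumulants are $\kappa_n=(X\partial_X)^n\log M$. Thus its mean is $P$, its variance is $V=\dot P>0$, and $\kappa_{n+1}=\dot\kappa_n$. We introduce
\begin{equation}\label{eq:notation}
F=V-P=\frac x2(xm_x-m),\qquad f=\frac FP,\qquad \tau=\frac VP=1+f,\qquad u_0=\frac{(1+2f)(2+f)}4 .
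\end{equation}
We also write $y=N-P$, so that
\[
\EE y^2=V,\qquad \EE y^3=\kappa_3,\qquad \EE y^4=\kappa_4+3V^2,\qquad \EE y^5=\kappa_5+10V\kappa_3 .
\]

\begin{lemma}\label{lem:M}
For all $x>0$ and $\Om\ge0$ one has $M^2\ge1+2P$.
\end{lemma}

\begin{proof}
By \eqref{eq:series}, $a_k=c_k\ell_k$, where $\sum c_kz^k=(1-z)^{-1/2}$ and $\ell_k=(q_1\cdots q_k)^{-1}$. As $q_k$ increases, $\ell_i\ell_j\ge\ell_{i+j}$. The coefficients of $(1-z)^{-3/2}$ are $(2k+1)c_k$, so those of $M^3$ are at least $(2k+1)a_k$. Hence $M^3\ge M+2\dot M$.
\end{proof}

\begin{lemma}\label{lem:identities}
At an inflection point, let $G=-\frac14x^4m_{xxx}$ and $S=P^2(1+2f)+F$. Then
\begin{gather}
\kappa_3=V+\tfrac12F,\qquad \kappa_4=V+\tfrac34F-\tfrac12G,\label{eq:k34}\\
\Om=P^2+(2P+1)(F+u),\qquad u\,(M^2-1-2P)=S,\label{eq:OmS}\\
G=2V^2+(P+\tfrac12)F-2u(2P^2-F)=2(u_0-u)(2P^2-F)+(2u_0+\tfrac12)F .\label{eq:G}
\end{gather}
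\end{lemma}

\begin{proof}
Let $\Delta=\frac12x^3m_{xx}$. From $m=P/x$, and then from \eqref{eq:second} and \eqref{eq:system}, we have at every point
\[
\Delta=2\kappa_3-3V+P=\Om-P^2-(2P+1)(F+u).
\]
At an inflection point $\Delta=0$ and $\dot\Delta=-G$. The first expression for $\Delta$ gives \eqref{eq:k34}, and in particular $\dot F=F/2$. The second one and \eqref{eq:vM} give \eqref{eq:OmS}. Differentiating the second one,
\[
G=2PV+2V(F+u)+(2P+1)\big(\tfrac12F-2Pu\big).
\]
This is \eqref{eq:G}, because $2V^2+PF=4P^2u_0$.
\end{proof}

\subsection{The derivative in $x$: proof of the first item of Theorem \ref{thm:inflection}}\label{sec:first}

We have to see that $G>0$. We distinguish two cases, according to the sign of $F$.

In the first one we use Descartes' rule for power series \cite[Part V, Chapter 1]{Polya}. It says that the number of positive zeros of a nonzero real entire function, counted with multiplicity, is at most the number of sign changes of its Taylor coefficients. We will need the sequence
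\begin{equation}\label{eq:beta}
\beta_k=\frac{(k+1)a_{k+1}}{a_k}=\frac{k+\frac12}{q_{k+1}},
\end{equation}
which satisfies
\begin{equation}\label{eq:betaprop}
\EE\beta_N=\frac{M_X}{M}=\frac mx,\qquad
\beta_j-\beta_{j-1}=\frac{\Om+\frac12-j^2}{q_jq_{j+1}} .
\end{equation}

\begin{lemma}\label{lem:positive}
At an inflection point with $F\ge0$, one has $G>\frac34F$.
\end{lemma}

\begin{proof}
Call $X_0=x_0^2$ the value of $X$ at this point, and consider
\[
H(X)=\Big(X+\frac{X_0}3\Big)\frac{M_X}{M}=xm+\frac{x_0^2}{3}\,\frac mx .
\]
A direct computation gives
\[
4x^3H''(X)=\Big(x^2+\frac{x_0^2}3\Big)m_{xx}+\Big(1-\frac{x_0^2}{x^2}\Big)(xm_x-m).
\]
So $H''(X_0)=0$. The derivative in $x$ of the right-hand side at $x_0$ is $\frac{16}{3X_0}(\frac34F-G)$. We must therefore prove that $H'''(X_0)<0$.

Let $\alpha_0+\alpha_1X$ be the tangent line of $H$ at $X_0$. Its slope is $\alpha_1=(3P+4F)/(3X_0)>0$. The entire function
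\begin{equation}\label{eq:descartes}
M\cdot(H-\alpha_0-\alpha_1X)=\sum_{k\ge0}a_kd_kX^k,\qquad d_k=k+\frac{X_0}3\beta_k-\alpha_0-\alpha_1\gamma_k,
\end{equation}
has a zero of order at least three at $X_0$. Here $\gamma_0=0$ and, for $k\ge1$,
\[
\gamma_k=\frac{a_{k-1}}{a_k}=k^2+\frac k2+\Big(\Om+\frac14\Big)\Big(1+\frac1{2k-1}\Big).
\]
Put $e_j=\beta_{j-1}-\beta_j$. For $j\ge2$ we have
\begin{equation}\label{eq:diffd}
\frac{d_j-d_{j-1}}{j}=\frac{1-X_0e_j/3}{j}-\alpha_1\left(2-\frac1{2j}-\frac{2\Om+\frac12}{j(2j-1)(2j-3)}\right).
\end{equation}
We claim that this sequence is decreasing. The expression in parentheses is strictly increasing, so it is enough that the first term be nonincreasing. This means that
\begin{equation}\label{eq:claim}
X_0\big[(j+1)e_j-je_{j+1}\big]\le3 .
\end{equation}

If $e_j\le0$, then $e_{j+1}\ge e_j$ by \eqref{eq:betaprop}, and \eqref{eq:claim} is clear. If $e_j>0$, then
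\[
\frac{e_{j+1}}{e_j}=\frac{(j+1)^2-\Om-\frac12}{j^2-\Om-\frac12}\cdot\frac{q_j}{q_{j+2}}\ge\frac{(j+1)^2}{j^2}\cdot\frac{j^2}{(j+2)^2},
\]
and hence
\[
(j+1)e_j-je_{j+1}\le\frac{(j+1)(3j+4)}{(j+2)^2}\,e_j<3e_j .
\]
Moreover, since $q_jq_{j+1}\ge(q_j+\frac12)^2$,
\[
e_j\le\frac{j^2-(\Om+\frac12)}{\big(j^2+\Om+\frac12\big)^2}\le\frac1{8\Om+4}.
\]
By \eqref{eq:OmS}, $P^2+F\le\Om$. Then \eqref{eq:system} gives
\[
X_0=\Om+P^2+2P+2F-u\le\Om+2(P^2+F)+1\le3\Om+1 .
\]
Thus $X_0e_j<1$, and \eqref{eq:claim} holds.

By \eqref{eq:diffd}, the sequence $(d_k)_{k\ge1}$ increases up to some index, possibly the first, and then decreases to $-\infty$. So $(d_k)_{k\ge0}$ has at most three sign changes. By Descartes' rule, $X_0$ is the only positive zero of \eqref{eq:descartes}, and its order is exactly three. As $d_k<0$ for all large $k$, the function \eqref{eq:descartes} is negative for large $X$, and hence for all $X>X_0$. Consequently $H'''(X_0)<0$.
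\end{proof}

In the second case we use that $1/M$ is the probability that $N=0$.

\begin{lemma}\label{lem:negative}
At an inflection point with $F<0$, one has $G>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:OmS} and Lemma \ref{lem:M}, $S\ge0$. Therefore $1+2f>0$, that is, $\frac12<\tau<1$.

Let $Q=y^2-(\kappa_3/V)y-V$. The variables $1$, $y$ and $Q$ are orthogonal. By \eqref{eq:k34}, the value of $Q$ at $N=0$ is
\[
P^2+|F|\Big(1-\frac1{2\tau}\Big)\ge P^2 .
\]
Bessel's inequality, applied to the indicator of $\{N=0\}$, gives $p_0\ge p_0^2\,(1+P^2/V+P^4/\EE Q^2)$. Thus $M\ge1+P/\tau+P^4/\EE Q^2$, and
\begin{equation}\label{eq:bessel}
M^2-1-2P\ge\frac{2|F|}\tau+\frac{P^2}{\tau^2}+\frac{2P^4}{\EE Q^2}.
\end{equation}

Suppose that $G\le0$, and define
\[
U=u(2P^2-F),\qquad U_0=V^2+\Big(\frac P2+\frac14\Big)F,\qquad W=2V^2+\frac{|F|}4 .
\]
By \eqref{eq:G}, $U=U_0-G/2\ge U_0$. We also have $W>U_0$ and
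\begin{equation}\label{eq:U0}
U_0=\frac{1+\tau}2\,S+\Big(\frac f2+\frac34\Big)|F|>\frac{1+\tau}2\,S\ge0 .
\end{equation}
As $Q$ has the smallest norm among the monic quadratic polynomials in $y$, \eqref{eq:k34} gives
\[
\EE Q^2\le\EE(y^2-y-V)^2=\kappa_4+2V^2-2\kappa_3+V=W+(U-U_0).
\]
It follows that $U/\EE Q^2\ge U_0/W$. Besides,
\[
\frac{2P^4}W\ge\frac{P^2}{\tau^2}\Big(1-\frac{|F|}{8V^2}\Big)=\frac{P^2}{\tau^2}-\frac{|F|}{8\tau^4}.
\]

We now multiply \eqref{eq:bessel} by $U/U_0$. By \eqref{eq:OmS}, the left-hand side becomes $(2P^2+|F|)S/U_0$. Using \eqref{eq:U0}, we arrive at
\[
\frac{4P^2+2|F|}{1+\tau}>\frac{2P^2}{\tau^2}+\Big(\frac2\tau-\frac1{8\tau^4}\Big)|F| .
\]
This is impossible. Indeed, $\frac4{1+\tau}\le\frac2{\tau^2}$ because $\tau\le1$, and $\frac2{1+\tau}\le\frac2\tau-\frac1{8\tau^4}$ because $1+\tau\le16\tau^3$ for $\tau\ge\frac12$.
\end{proof}

Lemmas \ref{lem:positive} and \ref{lem:negative} prove the first item of Theorem \ref{thm:inflection}.

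\begin{remark}\label{rem:convex}
For fixed $\Om$ there is therefore at most one inflection point $x_0$, and $m_{xx}>0$ on $(0,x_0)$. As $m(0)=0$, \eqref{eq:notation} now shows that $F>0$ at every inflection point.
\end{remark}

\subsection{The derivative in $\Om$: proof of the second item of Theorem \ref{thm:inflection}}\label{sec:second}

Fix an inflection point. For a sequence $(\xi_k)$ of polynomial growth, independent of $x$, we define
\[
\Lambda[\xi]=\tfrac14x^3\,\partial_x^3\,\EE\xi_N ,
\]
evaluated at this point. Let $h_k=\sum_{j=1}^k1/q_j$. By \eqref{eq:series}, $\partial_\Om\log M=-\EE h_N$. Using also $\EE N=xm$ and \eqref{eq:betaprop}, we find
\begin{equation}\label{eq:Lambda}
\Lambda[k]=-G,\qquad \Lambda[\beta]=\frac{3F-G}{X},\qquad \Lambda[h]=-\tfrac12x^3\,\partial_\Om m_{xx}.
\end{equation}
So we know that $\Lambda[k]<0$, and we must prove that $\Lambda[h]<0$.

We have $\dot p_k=(k-P)p_k$ and
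\[
\tfrac14x^3\partial_x^3=2(X\partial_X)^3-3(X\partial_X)^2+X\partial_X .
\]
Together with \eqref{eq:k34}, this gives $\Lambda[\xi]=\sum_k\psi(k)p_k\xi_k$, where $\psi$ is the cubic polynomial determined by
\begin{equation}\label{eq:psi}
\psi(P+z)=z(z-1)(2z-1)-6Vz+P .
\end{equation}
In particular,
\[
\psi(0)=2P^2\big(\tfrac32+3f-P\big).
\]
As $\Lambda[1]=0$, summation by parts yields
\begin{equation}\label{eq:T}
\Lambda[\xi]=\sum_{j\ge1}T_j(\xi_j-\xi_{j-1}),\qquad T_j=\sum_{k\ge j}\psi(k)p_k=-\sum_{k<j}\psi(k)p_k .
\end{equation}
All these series converge absolutely, because $p_k$ decreases faster than any exponential.

\subsubsection{The case $P\le\frac32+3f$}

Here $\psi(0)\ge0$, so $\psi$ has a root in $(-\infty,0]$. The part of $[0,\infty)$ where $\psi<0$ is then a bounded interval. By \eqref{eq:T}, the sequence $T_j$ is nonpositive before this interval, increases across it, and is nonnegative after it. Hence there is $n\ge1$ with $T_j\le0$ for $j\le n$ and $T_j\ge0$ for $j>n$. As $q_j$ increases,
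\[
\Lambda[h]=\sum_{j\ge1}\frac{T_j}{q_j}\le\frac1{q_n}\sum_{j\ge1}T_j=\frac{\Lambda[k]}{q_n}<0 .
\]

\subsubsection{The case $P>\frac32+3f$}

Now $T_j$ changes sign twice, and the sign of $\Lambda[k]$ is not enough. The next lemma provides a second inequality.

\begin{lemma}\label{lem:three}
At an inflection point with $P>\frac32+3f$, one has $G>3F$, that is, $\Lambda[\beta]<0$.
\end{lemma}

\begin{proof}
Recall that $f>0$, by Remark \ref{rem:convex}. From \eqref{eq:G},
\begin{equation}\label{eq:G3}
G-3F=2P(2P-f)(u_0-u)+\tfrac12(2f-1)(f+3)F,
\end{equation}
and by hypothesis $2P-f>f+3$. We need an upper bound for $u$, which we obtain in different ways for small and for large $f$.

\medskip
\noindent\emph{Suppose that $f\le\frac12$.} Put $w=1+2f\in(1,2]$ and $R=2P/w>3$. Let $x_0$ be the inflection point and $m_0=m(x_0)$. Then $m_x(x_0)=wm_0/x_0$. By Remark \ref{rem:convex}, on $[0,x_0]$ the function $m$ lies above its tangent line at $x_0$. This line takes the value $m_0/3$ at $x_1=x_0\big(1-\frac2{3w}\big)$. By Lemma \ref{lem:M},
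\[
M^2\big|_{x_1}\ge1+\tfrac23x_1m_0=1+\tfrac R3\big(w-\tfrac23\big)>w .
\]
On the other hand,
\[
\log M^2\big|_{x_0}-\log M^2\big|_{x_1}=4\int_{x_1}^{x_0}m\,dx\ge4\cdot\frac{2x_0}{3w}\cdot\frac{2m_0}3=\frac{8R}9 .
\]
We have $e^{8R/9}>1+\frac54R+R^2$ for $R\ge3$. Indeed, at $R=3$ this reads $e^{8/3}>55/4$, which is true, and the logarithmic derivative of the right-hand side is at most $2/R<8/9$. Therefore, using $1<w\le2$ and $f\le w/4$, at $x_0$ we have
\[
M^2>w\Big(1+\frac54R+R^2\Big)\ge1+wR+\frac{w^2R^2}2+fR=1+2P+\frac{2S}w .
\]
By \eqref{eq:OmS}, $u<w/2$, so $u_0-u>wf/4>f/4$. The first term of \eqref{eq:G3} is then larger than $\frac12(f+3)F$, and $G>3F$.

\medskip
\noindent\emph{Suppose that $f>\frac12$.} By \eqref{eq:G3}, it suffices to show that $u<u_0$. Put
\[
\chi=1+\tfrac32f,\qquad \sigma=2\tau+1,\qquad Q=y^2-\sigma y-V,
\]
so that $V=P\tau$ and $\kappa_3=P\chi$. Expanding, with $N=P+y$, we get $\EE[NQ]=P(\chi-\sigma\tau)$ and
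\[
\EE[NQ^2]=\kappa_5+P\kappa_4-2\sigma\kappa_4+(8V-2\sigma P+\sigma^2)\kappa_3+(2P-4\sigma)V^2+\sigma^2PV .
\]
As $N\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\mathcal C:=\frac{\EE[NQ^2]}P-(\sigma\tau-\chi)^2\ge0 .
\end{equation}
The cumulants in $\mathcal C$ are determined by the variational equations. Differentiating \eqref{eq:second} twice,
\[
\kappa_5+P\kappa_4+3V\kappa_3+u(4P^3-6PV+\kappa_3)=\tfrac12X=\kappa_3+PV+Pu .
\]
From this identity, \eqref{eq:k34} and \eqref{eq:G}, we obtain
\begin{align*}
(\kappa_5+P\kappa_4)/P&=\chi+V-3\chi V-u\big(4P^2-6V+\tfrac32f\big),\\
\kappa_4/P&=\chi-fu_0+(u-u_0)(2P-f).
\end{align*}
Substituting in \eqref{eq:CS},
\[
\mathcal C=-L\,(u-u_0)+C_2P^2+C_1P+C_0,
\]
where
\begin{align*}
L&=4P^2+(6+2f)P-4f^2-\tfrac92f,\\
C_2&=2\tau^2-4u_0=-f,\\
C_1&=\tau\,(1+5\chi+6u_0+\sigma^2-4\sigma\tau)-2\sigma\chi=-f^3,\\
C_0&=(\sigma-1)^2\chi+\big(2\sigma-\tfrac32\big)fu_0-(\sigma\tau-\chi)^2
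=\tfrac94f+\tfrac{27}8f^2-\tfrac34f^3-2f^4 .
\end{align*}
Since $P>\frac32+3f$, we have $L>0$ and $fP^2>\frac94f+9f^2>C_0$. Hence $C_2P^2+C_1P+C_0<0$, and \eqref{eq:CS} forces $u<u_0$.
\end{proof}

Next we locate the sign changes of $T_j$.

\begin{lemma}\label{lem:signs}
At an inflection point with $P>\frac32+3f$, there are integers $1\le n<n'$ such that $T_j\le0$ for $n<j\le n'$ and $T_j>0$ for all the other $j\ge1$. Moreover, $n^2\le\Om+\frac12$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $\psi(0)<0$, $\psi(P)=P>0$ and $\psi(P+\frac12)=P-3V<0$. So the roots of $\psi$ satisfy
\[
0<k_1<P<k_2<P+\tfrac12<k_3 .
\]
We have $T_1>0$, $T_j>0$ for $j>k_3$, and $T_{j+1}=T_j-\psi(j)p_j$.

As $\sum T_j=\Lambda[k]<0$, there is a first $n\ge1$ with $T_{n+1}\le0$. Then $\psi(n)>0$ and $n<k_3$, so $k_1<n<k_2$. For $j\ge n$, we have $T_{j+1}\le T_j$ while $j\le k_2$, and $T_{j+1}\ge T_j$ while $k_2\le j\le k_3$. Therefore, once the sequence becomes positive again, it remains positive. This defines $n'$.

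Suppose that $n^2>\Om+\frac12$. By \eqref{eq:OmS}, $\Om>P^2$. Hence $z=n-P\in(0,\frac12)$, $n\ge2$ and $\Om<P^2+P-\frac14$. From \eqref{eq:psi} and $V>P>\frac32$,
\[
\psi(n)<z-6Vz+P<P,\qquad \psi(n+1)<3z-6V(1+z)+P<-5P .
\]
By \eqref{eq:second} and \eqref{eq:k34}, $X\ge2\kappa_3+2PV>2P(P+1)$. Also
\[
q_{n+1}<\big(P+\tfrac32\big)^2+P^2+P-\tfrac14=2(P+1)^2 .
\]
Thus
\[
\frac{p_{n+1}}{p_n}=\frac{n+\frac12}{n+1}\cdot\frac X{q_{n+1}}>\frac56\cdot\frac P{P+1}>\frac12 .
\]
Consequently $T_{n+1}>-Pp_n$ and $T_{n+2}>T_{n+1}+\frac52Pp_n>\frac32Pp_n$. So $n'=n+1$ and $T_{n+1}+T_{n+2}>0$. This gives $\sum T_j>0$, a contradiction.
\end{proof}

We can now finish the proof. By \eqref{eq:betaprop},
\[
\beta_j-\beta_{j-1}=\frac{\lambda(j)}{q_j},\qquad \lambda(j)=\frac{\Om+\frac12-j^2}{\Om+(j+1)^2}.
\]
Regard $j\ge1$ as a real variable, and $\lambda$ as a function of $q=j^2+\Om$. Then
\[
\frac{d\lambda}{dq}=-\Big(1+\frac1{2j}\Big)\cdot\frac{2\Om+j+1}{\big(\Om+(j+1)^2\big)^2}.
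\]
Both factors after the minus sign are positive and decreasing in $j$. So $\lambda$ is a decreasing convex function of $q$.

Let $A-Bq$ be its chord through $q_n$ and $q_{n'}$. Then $B>0$. By Lemma \ref{lem:signs}, $\lambda(n)\ge0$, so $A=\lambda(n)+Bq_n>0$. By convexity, $\lambda(j)-A+Bq_j$ is nonpositive for $n\le j\le n'$, and nonnegative for $j\le n$ and for $j\ge n'$. Its product with $T_j$ is therefore never negative, and \eqref{eq:T} gives
\[
0\le\sum_{j\ge1}\frac{T_j}{q_j}\big(\lambda(j)-A+Bq_j\big)=\Lambda[\beta]-A\,\Lambda[h]+B\,\Lambda[k].
\]
We have $\Lambda[k]<0$ and, by Lemma \ref{lem:three}, $\Lambda[\beta]<0$. Hence $\Lambda[h]<0$ also in this case. By \eqref{eq:Lambda}, $\partial_\Om m_{xx}>0$, and the proof of Theorem \ref{thm:inflection} is complete. \qed

\end{document}
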